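# EFFICIENCY BOUNDS FOR MARTINGALE MODELS WITH INFINITE VARIANCE, WITH APPLICATION TO GARCH ESTIMATION

Claude

*Autonomous unpublished manuscript*

We consider a parameter defined by a conditional mean or variance of a stationary ergodic time series whose martingale difference errors are regularly varying with index $\alpha\in(1,2)$. We determine how well such a parameter can be estimated. The answer is a weighted $L^\alpha$ norm, which takes the place of the efficiency bound of Godambe, Hansen and Chamberlain. It gives the exact local minimax constant among all estimators. It also bounds the tails of the limit law of every asymptotically unbiased estimator, and every such estimator is shown to be asymptotically a martingale transform. Both bounds are attained by statistics that use no knowledge of the tails or of the dependence structure. No mixing condition or density is needed. In the semi-strong GARCH model, the Gaussian quasi maximum likelihood estimator has the optimal rate. In contrast to the light-tailed case, it is inefficient for every coefficient even when the innovations are i.i.d.

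**1. Introduction.** This paper starts from a question about the Gaussian quasi maximum likelihood estimator (QMLE) in the GARCH$(p,q)$ model

$$X_t=\sigma_tZ_t,\qquad \sigma_t^2=\alpha_0+\sum_{i=1}^p\alpha_iX_{t-i}^2+\sum_{j=1}^q\beta_j\sigma_{t-j}^2. \tag{1.1}$$

If $(Z_t)$ is i.i.d. and $Z_1^2$ is regularly varying with index $\alpha\in(1,2)$, the QMLE has an $\alpha$-stable limit at a rate of roughly $n^{1-1/\alpha}$. This was proved by Hall and Yao [14]. Mikosch and Straumann [21] derived it from a limit theorem for the martingale transform

$$\sum_{t=1}^nG_tY_t,\qquad G_t=\nabla\log\sigma_t^2,\quad Y_t=Z_t^2-1,$$

and argued that the heavy-tailed theory runs parallel to the normal one. Their mixing conditions have since been removed [2, 19], and dependent innovations in GARCH(1,1) were considered in [20].

The normal theory has a second half, which says how well *any* estimator can do. The natural setting for the QMLE is the *semi-strong* model, in which one only knows that $E(Z_t^2\mid\text{past})=1$. If $Y_t$ has finite conditional variance $C_t$, the best asymptotic variance for a linear combination $c\cdot\theta$ of the parameters is

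$$N(c)^\alpha=\min\{E\,C_1|w_1|^\alpha:\ w_1\text{ predictable},\ E\,w_1G_1=c\} \tag{1.2}$$

with $\alpha=2$. This goes back to Godambe [12] and Hansen [15] for estimating equations, and to Chamberlain [9] and Wefelmeyer [28] for general estimators with i.i.d. and Markov data. Robinson [24] attained the bound in regression. See Sueishi [25] for recent work on time series.

Less is known for infinite variance. Minimax rates over moment classes are available for means [10] and for linear regression [26]. Van Parys and Zwart [27] found the exact constant for a mean in the limit of high confidence. Blattberg and Sargent [7] minimized an $\ell^\alpha$ norm to find the best *linear* unbiased estimator in regression with stable errors. We are not aware of a counterpart of the efficiency bound itself.

We show that (1.2) is this counterpart when $C_t$ is read as the relative weight of the conditional tail of $Y_t$. Our results are threefold. *First*, $N(c)$ determines the exact local minimax error among all estimators, at every confidence level. *Second*, every asymptotically unbiased estimator is asymptotically a martingale transform, and its limit has tail constant at least $N(c)^\alpha$. *Third*, the minimizer in (1.2) can be learned from an ergodic sample, although it depends on the infinite past and is visible only through extreme observations.

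The bounds concern the semi-strong model. If the innovations are *known* to be i.i.d., the scale-free parameters can be estimated at rate $\sqrt n$; see [4].

Section 2 collects martingale tools. Section 3 states the main results and proves the bounds. The efficient estimators are constructed in Section 4, and GARCH processes are treated in Section 5.

**2. Preliminaries.** Let $(\mathcal F_t)$ be a filtration, and write $E_{t-1}$, $P_{t-1}$ for conditioning on $\mathcal F_{t-1}$. Unmarked sums run over $t=1,\dots,n$, and we suppress the index $n$ in triangular arrays. The letter $K$ denotes finite positive constants. Put

$$y^{\langle s\rangle}=|y|^s\operatorname{sign}y,\qquad \psi(y)=\max(-1,\min(y,1)),\qquad \varphi(y)=y\psi(y)=\min(y^2,|y|).$$

*A maximal inequality.* For integrable adapted $\xi_t$ and $b,y>0$,

$$P\Big(\max_{j\le n}\Big|\sum_{t\le j}(\xi_t-E_{t-1}\xi_t)\Big|>y\Big)\le P\Big(\sum E_{t-1}\varphi(\xi_t)>b\Big)+\frac{4b}{y^2}+\frac{4b}y. \tag{2.1}$$

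To see this, stop before the predictable sum exceeds $b$. Then apply Kolmogorov's inequality to the part $|\xi_t|\le1$ and Markov's inequality to the rest.

*The principle of conditioning* (see [19]). Let $\xi_t$ be adapted and $\pi_t=\prod_{j\le t}E_{j-1}e^{i\xi_j}$. If $\pi_n\to\pi$ in probability for a constant $\pi\ne0$, then $Ee^{i\sum\xi_t}\to\pi$. Indeed,

$$\mathcal E_t=e^{i(\xi_1+\dots+\xi_t)}/\pi_t,\quad\text{stopped before }|\pi_t|<|\pi|/2, \tag{2.2}$$

is a bounded martingale with mean one.

*Changes of measure.* A *perturbation of size* $\varepsilon_n\le1/2$ is an adapted array $s_0,\dots,s_n$ such that, for a constant $\Lambda$,

$$Es_0=0,\qquad E_{t-1}s_t=0\ \ (t\ge1),\qquad |s_t|\le\varepsilon_n,\qquad \sum E_{t-1}s_t^2\le\Lambda\quad\text{a.s.}$$

It defines a law $Q_n$ with density $L_n=\prod_{t=0}^n(1+s_t)$.

For every real $k$ we have $E_{t-1}(1+s_t)^k\le\exp(K_kE_{t-1}s_t^2)$, so $\sup_nEL_n^k<\infty$. Thus $Q_n$ and $P$ are mutually contiguous, and $o_P$, $O_P$ may be read under either law. If $s_0=0$, then $E(L_n-1)^2\le e^\Lambda-1$.

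Let $(M_t)$ be a martingale with differences $d_t$, bounded in $L^r$ uniformly in $n$, with $r>1$. Its conditional drift under $Q_n$ is $E_{t-1}(s_td_t)$, whence

$$E_{Q_n}M_n=E(1+s_0)M_0+E_{Q_n}\sum E_{t-1}(s_td_t). \tag{2.3}$$

If $\xi_t$ are the differences of a martingale bounded in every $L^k$, for example $\xi_t=s_t$, then

$$\sum E_{t-1}|\xi_td_t|\ \text{ is bounded in }L^{r'}\text{ for }1\le r'<r. \tag{2.4}$$

This follows from Hölder's inequality, Burkholder's square function inequality, and the bound $\|\sum E_{t-1}\eta_t\|_{r'}\le K\|\sum\eta_t\|_{r'}$ for $\eta_t\ge0$; see [8].

**3. Efficiency bounds.** Let $(X_t)_{t\in\mathbb Z}$ be a stationary ergodic sequence of random vectors with law $P$, and let $\mathcal F_t=\sigma(X_s,s\le t)$. Let $U_t$ be a known real function of $X_t$. The model is

$$E_{t-1}U_t=h_t(\theta),\qquad\theta\in\Theta\subset\mathbb R^d, \tag{3.1}$$

where $h_t(\theta)>0$ is a known function of $\theta$ and $(X_{t-1},X_{t-2},\dots)$. This covers volatility models ($U_t=X_t^2$), duration models, and regressions with positive mean. With $\theta_0$ the true parameter, put

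$$h_t=h_t(\theta_0),\qquad Y_t=U_t/h_t-1,\qquad G_t=\nabla\log h_t(\theta_0).$$

3.1. *Basic assumptions.*

A.1. $\bar F(y)=P(|Y_1|>y)$ is regularly varying with index $-\alpha$, where $\alpha\in(1,2)$. Almost surely, $P_{t-1}(\pm Y_t>y)/\bar F(y)\to C_t^\pm$ as $y\to\infty$, and $K^{-1}\le P_{t-1}(|Y_t|>y)/\bar F(y)\le K$ for all $y>0$.

A.2. $\log h_t$ is twice continuously differentiable on a ball $\Theta_0$ about $\theta_0$. The variable $D_t=1+\sup_{\Theta_0}(|\nabla\log h_t|+\|\nabla^2\log h_t\|)$ has all moments, and $J=EG_1G_1^T$ is nonsingular.

A.3. There are functions $\hat h_t(\theta)$ of $X_1,\dots,X_{t-1}$ such that $\log\hat h_t-\log h_t$ and its gradient are a.s. $O(\varrho^t)$ uniformly on $\Theta_0$, for some $\varrho<1$. There is an estimator $\tilde\theta_n$ with $\tilde\theta_n-\theta_0=O_P(1/x_n)$.

Here $x_n=n/a_n$, and $a_m$ is chosen so that $m\bar F(a_m)\to1$. We write $C_t=C_t^++C_t^-$, so that $EC_1=1$.

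Condition A.1 holds for i.i.d. regularly varying noise, also after multiplication by an ergodic predictable scale lying between two positive constants. Condition A.3 is used only to construct estimators.

By A.2, $\max_{t\le n}D_t=o_P(n^\eta)$ for every $\eta>0$. Hence, uniformly in $t\le n$ and $|\theta-\theta_0|\le n^{-\eta}$,

$$h_t(\theta)/h_t-1=(G_t+o_P(1))\cdot(\theta-\theta_0). \tag{3.2}$$

*The optimal instrument.* Fix $c\ne0$ and let $\alpha'=\alpha/(\alpha-1)$. Let $\lambda$ be the maximizer of the strictly concave function

$$\mu\mapsto c\cdot\mu-\frac1{\alpha'}E|\mu\cdot G_1|^{\alpha'}C_1^{1-\alpha'}, \tag{3.3}$$

and put $w_t^*=(\lambda\cdot G_t/C_t)^{\langle\alpha'-1\rangle}$. This variable has all moments, and

$$Ew_1^*G_1=c,\qquad C_t(w_t^*)^{\langle\alpha-1\rangle}=\lambda\cdot G_t. \tag{3.4}$$

Let $\mathfrak d(w,v)=|w|^\alpha-|v|^\alpha-\alpha v^{\langle\alpha-1\rangle}(w-v)$, which is positive for $w\ne v$. By (3.4),

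$$C_t|w|^\alpha=(1-\alpha)C_t|w_t^*|^\alpha+\alpha w\,\lambda\cdot G_t+C_t\mathfrak d(w,w_t^*). \tag{3.5}$$

Thus $w^*$ is the unique minimizer in (1.2), and $N=N(c)$ satisfies $N^\alpha=c\cdot\lambda$.

*Local alternatives.* A *local alternative of size $\varepsilon_n$* is a perturbation of that size together with parameters $\theta_n=\theta_0+O(1/x_n)$ such that, with probability tending to one,

$$E_{t-1}(s_tY_t)=h_t(\theta_n)/h_t-1,\qquad t=1,\dots,n. \tag{3.6}$$

Equation (3.6) says that $Q_n$ obeys (3.1) with parameter $\theta_n$. Its first failure is a predictable time, after which one may switch to any conditional law with mean $h_t(\theta_n)$. So $Q_n$ is within $o(1)$ in total variation of a law obeying the model exactly.

Some bound on the size is needed. Otherwise an undetectable amount of remote mass moves a mean arbitrarily far [3].

3.2. *Main results.* In the lower bounds, an estimator $T_n$ of $c\cdot\theta$ may be any $\mathcal F_n$-measurable variable, even one tailored to $P$.

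Fix $\delta\in(0,1/2)$ and let $z=\Phi^{-1}(1-\delta)$ be the normal quantile. For sizes $\varepsilon_n$ with $n\varepsilon_n^2\ge n^\gamma$ for some $\gamma>0$ and all large $n$, put

$$m=n\varepsilon_n^2,\qquad \rho_n=a_m/(n\varepsilon_n).$$

We say that $T_n$ *has radius $R$* if, under every local alternative of size $\varepsilon_n$ and for both signs,

$$\limsup_{n\to\infty}Q_n\big(\pm(T_n-c\cdot\theta_n)>R\rho_n\big)\le\delta.$$

This criterion, and the use of clipped scores to meet it, come from Huber [17] and Rieder [23].

THEOREM 3.1. *Assume A.1 and A.2, and let $\varepsilon_n\to0$. The smallest radius of any estimator is*

$$R^*=\frac{\alpha}{(\alpha-1)(2-\alpha)^{1/\alpha}}\Big(\frac{z^2}2\Big)^{1-1/\alpha}N(c).$$

For the second bound, call $T_n$ *asymptotically unbiased* if the following two conditions hold.

- Under $P$, $x_n(T_n-c\cdot\theta_0)$ converges in law to some $\Delta$ with a finite moment of order greater than one.
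- Under every local alternative of size $1/2$, all limit points in law of $x_n(T_n-c\cdot\theta_n)$ have mean zero.

We compare limit laws by their *tail constant*

$$\mathfrak t(\Delta)=\liminf_{x\to\infty}(\alpha-1)x^{\alpha-1}E(|\Delta|-x)_+.$$

If $\Delta$ is $\alpha$-stable, then $P(|\Delta|>x)\sim\mathfrak t(\Delta)x^{-\alpha}$. Let $S^*$ be the stable limit of $a_n^{-1}\sum w_t^*Y_t$. It exists and has $\mathfrak t(S^*)=N^\alpha$, by Proposition 3.7.

THEOREM 3.2. *Assume A.1 and A.2, and let $T_n$ be asymptotically unbiased with limit $\Delta$.*

(a) *There is a predictable array $(w_t)$ such that $x_n(T_n-c\cdot\theta_0)=a_n^{-1}\sum w_tY_t+o_P(1)$.*

(b) $\mathfrak t(\Delta)\ge N(c)^\alpha$.

(c) *If equality holds, then $n^{-1}\sum|w_t-w_t^*|\to0$ in probability, and $Eg(\Delta)\ge Eg(S^*)$ for every convex $g$.*

THEOREM 3.3. *Assume A.1–A.3. The statistics $\hat T_n$ and $\hat T_n(\varepsilon)$ of Section 4.1 have the following properties.*

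(a) *$x_n(\hat T_n-c\cdot\theta_0)=a_n^{-1}\sum w_t^*Y_t+o_P(1)$. Hence $\hat T_n$ is asymptotically unbiased with limit $S^*$.*

(b) *There is a sequence $j_n\to\infty$, depending on $P$, such that $\hat T_n(\varepsilon_n)$ has radius $R^*$ whenever the numbers $1/\varepsilon_n\le j_n$ are integers tending to infinity.*

REMARK 3.4. By Theorem 3.2, no asymptotically unbiased estimator has a normal limit or a rate faster than $x_n$. Theorem 3.1 gives the exact gain that is available if one guards only against small changes of the conditional densities. For alternatives of size $1/2$, no estimator at all improves the rate; see Corollary 3.9.

REMARK 3.5. The gain from optimal weighting can be arbitrarily large. Take $h_t(\theta)=e^\theta$ and $c=1$. The logarithm of the sample mean has tail constant $1$, whereas $N^\alpha=(EC_1^{1-\alpha'})^{1-\alpha}$.

3.3. *Martingale transforms.* For continuous $f$ with $|f|\le K\varphi$, put

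$$\nu_t(f,w)=\int_0^\infty[C_t^+f(wy)+C_t^-f(-wy)]\,\alpha y^{-\alpha-1}dy.$$

For $f=\varphi$, $f=\psi^2$ and $f(y)=(|y|-x)_+$, this equals $C_t|w|^\alpha$ times

$$b_1=\frac\alpha{(\alpha-1)(2-\alpha)},\qquad b_2=\frac2{2-\alpha},\qquad\frac{x^{1-\alpha}}{\alpha-1},$$

respectively. Note that $b_1-b_2=1/(\alpha-1)$. Set $\beta=(1+\alpha)/2$.

LEMMA 3.6. *As $m\to\infty$, a.s. $mE_{t-1}f(wY_t/a_m)\to\nu_t(f,w)$, locally uniformly in $w$. For large $m$,*

$$mE_{t-1}\varphi(wY_t/a_m)\le K(|w|+w^2)\quad\text{for all }w, \tag{3.7}$$

$$mE_{t-1}\varphi(wY_t/a_m)\ge K^{-1}|w|^\beta\quad\text{for }1\le|w|\le a_m. \tag{3.8}$$

*If $w_t$ is a fixed square integrable function of $(X_{t-1},X_{t-2},\dots)$ and $m=m_n\to\infty$, then*

$$\frac mn\sum E_{t-1}f(w_tY_t/a_m)\to E\nu_1(f,w_1)\quad\text{in }L^1. \tag{3.9}$$

PROOF. By A.1, $mP_{t-1}(Y_t/a_m\in\cdot)$ converges vaguely on $\mathbb R\setminus\{0\}$. By the upper bound in A.1 and Karamata's theorem [6], the regions $|y|\le\eta$ and $|y|\ge1/\eta$ contribute at most $K(\eta^{2-\alpha}+\eta^{\alpha-1})$ in the limit, for bounded $w$. This proves the first claim.

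Karamata's theorem and $\varphi(wy)\le(|w|+w^2)\varphi(y)$ give (3.7). The left side of (3.8) is at least $K^{-1}m\bar F(a_m/|w|)$, and Potter's bound applies. Dominated convergence and the ergodic theorem give (3.9). □

The first part of the next result is a routine extension of known results for i.i.d. noise [19].

PROPOSITION 3.7. *Let $w_t$ be as in (3.9).*

(a) *$S_n=a_n^{-1}\sum w_tY_t$ is bounded in $L^r$ for $r<\alpha$. It converges in law to a centered $\alpha$-stable variable with Lévy measure $f\mapsto E\nu_1(f,w_1)$ and tail constant $EC_1|w_1|^\alpha$. The points $w_tY_t/a_n$ converge to a Poisson process with this Lévy measure as intensity.*

(b) *If $Ew_1G_1=c$ and $x_n(T_n-c\cdot\theta_0)=S_n+o_P(1)$, then $T_n$ is asymptotically unbiased.*

PROOF. (a) Apply the principle of conditioning to $\xi_t=uw_tY_t/a_n$. Here $E_{t-1}e^{i\xi_t}-1=E_{t-1}f(w_tY_t/a_n)$ with $f(y)=e^{iuy}-1-iuy$. By (3.7) the squared moduli of these terms sum to $o_P(1)$. Hence (3.9) gives $\pi_n\to\exp E\nu_1(f,w_1)$.

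Taking $\xi_t=g(w_tY_t/a_n)$, with $g$ continuous and zero near the origin, gives the Poisson limit in the same way.

For the moments, let $1<r<\alpha$, split $Y_t$ at $|Y_t|=a_n$, and center both parts conditionally. By Karamata's theorem, the conditional second moments of the small summands add up to at most $Kn^{-1}\sum w_t^2$. The conditional $r$th moments of the large summands add up to at most $Kn^{-1}\sum|w_t|^r$. Burkholder's inequality gives the $L^r$ bound.

(b) By (3.2), (3.6) and the ergodic theorem,

$$x_n(T_n-c\cdot\theta_n)=a_n^{-1}\sum w_t\big(Y_t-E_{Q_n}(Y_t\mid\mathcal F_{t-1})\big)+o_P(1). \tag{3.10}$$

Stop this $Q_n$-martingale before $\sum_{j\le t}w_j^2$ exceeds $n(1+Ew_1^2)$. This changes it with probability $o(1)$. The conditional densities of $Q_n$ are at most $3/2$, so the preceding moment bound holds under $Q_n$. The stopped sums are therefore centered and uniformly integrable. □

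3.4. *Least favorable alternatives and the minimax bound.* For $\tau\ne0$ put

$$\psi_t=\psi(\tau w_t^*Y_t/a_m),\qquad \xi_t=\varepsilon_n(\psi_t-E_{t-1}\psi_t),\qquad\zeta^2=b_2|\tau|^\alpha N^\alpha.$$

Since $E_{t-1}Y_t=0$ and $|\psi(y)-y|\le\varphi(y)$, (3.7) gives $|E_{t-1}\psi_t|\le K(|w_t^*|+w_t^{*2})/m$. Thus, by (3.9),

$$\sum E_{t-1}\xi_t^2\to\zeta^2\quad\text{in probability}. \tag{3.11}$$

LEMMA 3.8. *Whether or not $\varepsilon_n\to0$, there is a local alternative of size $\varepsilon_n$ with $s_0=0$, $\Lambda=2\zeta^2$,*

$$\theta_n=\theta_0+\rho_nb_1\tau^{\langle\alpha-1\rangle}\lambda\qquad\text{and}\qquad\sum E_{t-1}(s_t-\xi_t)^2=o_P(1).$$

PROOF. Since $a_m/\sqrt m$ is regularly varying with positive index, $\rho_n=O(1/x_n)$. The function

$$g_t(v)=(m/a_m)E_{t-1}[Y_t\psi(vY_t/a_m)]=v^{-1}mE_{t-1}\varphi(vY_t/a_m)$$

is continuous, odd and nondecreasing. By Lemma 3.6 it converges to $b_1C_tv^{\langle\alpha-1\rangle}$, and $g_t(v)\ge K^{-1}v^{\beta-1}$ on $[1,a_m]$.

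Let $K_0$ be a constant bounding $E_{t-1}|Y_t|$, and put $\varepsilon_n'=\varepsilon_n/(1+K_0a_m^{-1/2})$. Consider the equation

$$g_t(v)=\frac{\varepsilon_n}{\varepsilon_n'\rho_n}\Big(\frac{h_t(\theta_n)}{h_t}-1\Big). \tag{3.12}$$

Fix a small $\eta>0$. On $\{D_t\le n^\eta\}$ the right side is bounded by $KD_t$. So for large $n$ there is a solution, and the solution $v_t$ of least modulus satisfies $|v_t|\le KD_t^{1/(\beta-1)}\le a_m^{1/2}$. Put $v_t=0$ if $D_t>n^\eta$.

By (3.4), the right side of (3.12) tends to $b_1C_t(\tau w_t^*)^{\langle\alpha-1\rangle}$. The limit of $g_t$ is strictly increasing, so $v_t\to\tau w_t^*$ a.s., and by domination in $L^2$. Define

$$s_t=\varepsilon_n'\big(\psi(v_tY_t/a_m)-E_{t-1}\psi(v_tY_t/a_m)\big).$$

Then $|s_t|\le\varepsilon_n'(1+K_0|v_t|/a_m)\le\varepsilon_n$. Equation (3.12) is exactly (3.6), which therefore holds when $\max_tD_t\le n^\eta$.

The inequality $(\psi(x)-\psi(y))^2\le2\varphi(x-y)$, together with (3.7) and stationarity, gives $E\sum(s_t-\xi_t)^2\to0$. Finally, replace $s_t$ by zero once $\sum_{j\le t}E_{j-1}s_j^2>2\zeta^2$. By (3.11) this happens with probability $o(1)$. □

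PROOF OF THEOREM 3.1. Let $\tau^*>0$ be the value of $\tau$ for which $\zeta=z$. Then $R^*=b_1(\tau^*)^{\alpha-1}N^\alpha$. Write $W_n=\sum\xi_t$.

*Lower bound.* Suppose $T_n$ has radius $R<R^*$. Choose $\tau\in(0,\tau^*)$ with $b_1\tau^{\alpha-1}N^\alpha>R$, and let $Q_n^\pm$ be the alternatives of Lemma 3.8 for $\pm\tau$. Their values of $c\cdot\theta_n$ lie more than $R\rho_n$ above and below $c\cdot\theta_0$. Hence

$$E\min(L_n^+,L_n^-)\le Q_n^-(T_n\ge c\cdot\theta_0)+Q_n^+(T_n<c\cdot\theta_0)\le2\delta+o(1). \tag{3.13}$$

Since $|s_t|\le\varepsilon_n\to0$, Taylor's formula and (3.11) give $\log L_n^\pm=\pm W_n-\zeta^2/2+o_P(1)$. The martingale CLT gives $W_n\xrightarrow d\mathcal N(0,\zeta^2)$. So the left side of (3.13) tends to $2\Phi(-\zeta)>2\delta$, a contradiction.

*Upper bound.* Take $\tau=\tau^*$ and

$$T_n^\circ=c\cdot\theta_0+\rho_nW_n/\tau. \tag{3.14}$$

Under any local alternative,

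$$W_n=W_n'+\varepsilon_n\sum E_{t-1}(s_t\psi_t),$$

where $W_n'$ is a sum of $Q_n$-martingale differences bounded by $2\varepsilon_n$. Conditional variances change by a factor $1+O(\varepsilon_n)$, so $W_n'\xrightarrow d\mathcal N(0,z^2)$ under $Q_n$.

Let $y_t=\tau w_t^*Y_t/a_m$. By (3.9), (3.2) and (3.6),

$$\varepsilon_n\Big|\sum E_{t-1}s_t(y_t-\psi_t)\Big|\le\varepsilon_n^2\sum E_{t-1}(|y_t|-1)_+\to(b_1-b_2)\tau^\alpha N^\alpha,$$

$$\varepsilon_n\sum E_{t-1}(s_ty_t)=\frac\tau{\rho_n}(c+o_P(1))\cdot(\theta_n-\theta_0).$$

Also $\varepsilon_n\sum E_{t-1}(s_t\psi_t)=O_P(1)$ by the Cauchy–Schwarz inequality. Applying these three relations with $c$ running through a basis shows that $\theta_n-\theta_0=O(\rho_n)$. Therefore

$$\Big|\frac{T_n^\circ-c\cdot\theta_n}{\rho_n}-\frac{W_n'}\tau\Big|\le(b_1-b_2)\tau^{\alpha-1}N^\alpha+o_P(1).$$

The limiting $(1-\delta)$-quantile of $\pm W_n'/\tau$ is $z^2/\tau=b_2\tau^{\alpha-1}N^\alpha$. The two contributions add up to $R^*$. □

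COROLLARY 3.9. *There are a constant $k_\alpha>0$, depending only on $\alpha$, and two local alternatives of size $1/2$ such that every estimator satisfies, for large $n$,*

$$\max_\pm Q_n^\pm\big(x_n|T_n-c\cdot\theta_n^\pm|\ge k_\alpha N\big)\ge1/4.$$

PROOF. Use Lemma 3.8 with $\varepsilon_n=1/2$ and $2\zeta^2=\log(5/4)$. Then $E(1-L_n^\pm)_+\le1/4$, so $E\min(L_n^+,L_n^-)\ge1/2$. Now use the first inequality in (3.13), noting that $x_n\rho_nb_1\tau^{\alpha-1}N^\alpha/N$ has a positive limit depending only on $\alpha$. □

3.5. *Asymptotically unbiased estimators.* Step 1 below is an asymptotic form of the duality between martingale measures and stochastic integrals; compare Jacod and Yor [18].

PROOF OF THEOREM 3.2. Choose $r\in(1,\alpha)$ with $E|\Delta|^r<\infty$. Let $\Delta_n$ be $x_n(T_n-c\cdot\theta_0)$, truncated at a level tending to infinity so slowly that $\sup_nE|\Delta_n|^r<\infty$. The truncation has no effect with probability tending to one. By Hölder's inequality, $\Delta_n$ is uniformly integrable under every local alternative. Hence

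$$E_{Q_n}\Delta_n-x_nc\cdot(\theta_n-\theta_0)\to0. \tag{3.15}$$

Let $M_t=E(\Delta_n\mid\mathcal F_t)$ and $d_t=M_t-M_{t-1}$. Apply (3.15) first with $Q_n=P$, and then with $s_0=(\operatorname{sign}M_0-E\operatorname{sign}M_0)/4$ and all other $s_t=0$. This gives $E|M_0|\to0$.

*Step 1: the representation.* Let $H$ be the even convex function with $H(0)=0$ and $H'(y)=\psi(2y)/2$. Then $\varphi/4\le H\le\varphi/2$. Choose predictable $(w_t,u_t)$ minimizing

$$E_{t-1}H(d_t-wY_t/a_n-u)$$

over $(w,u)\in\mathbb R^2$. This function is convex and differentiable. It is coercive because $Y_t$ is conditionally nondegenerate. The minimizer of least norm is measurable.

Put $R_t=d_t-w_tY_t/a_n$ and $\chi_t=H'(R_t-u_t)$. The first order conditions are $E_{t-1}\chi_t=E_{t-1}(\chi_tY_t)=0$. Consequently

$$e_t:=E_{t-1}(\chi_td_t)=E_{t-1}[\chi_t(R_t-u_t)]\ge\max\big(E_{t-1}\chi_t^2,\ E_{t-1}H(R_t-u_t)\big).$$

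Therefore $s_t=\chi_tI\{e_1+\dots+e_{t-1}\le1\}$ is a local alternative with $\theta_n=\theta_0$ and $\Lambda=5/4$. By (2.3) and (3.15), $E_{Q_n}\min(1,\sum e_t)\to0$, so $\sum e_t=o_P(1)$.

Since $E_{t-1}R_t=0$, Jensen's inequality gives $E_{t-1}H(R_t)\le4E_{t-1}H(R_t-u_t)$. Thus

$$\sum E_{t-1}\varphi(R_t)=o_P(1), \tag{3.16}$$

and (2.1) proves (a).

Splitting at $|R_t|=1$ and using the Cauchy–Schwarz inequality, we also obtain

$$\sum E_{t-1}|\eta_tR_t|=o_P(1)\quad\text{whenever }|\eta_t|\le2\text{ and }\sum E_{t-1}|\eta_t|^2=O_P(1). \tag{3.17}$$

*Step 2: the size of the weights.* We claim that

$$n^{-1}\sum|w_t|^\beta=O_P(1). \tag{3.18}$$

Let $g(y)=\sqrt{1+y^2}$. The terms $g(M_t)-g(M_{t-1})-g'(M_{t-1})d_t$ are nonnegative, and their expected sum is bounded. On $\{|M_{t-1}|\le y\}$ they are at least $\varphi(d_t)/K_y$. With Doob's inequality this gives $\sum E_{t-1}\varphi(d_t)=O_P(1)$. By (3.16),

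$$\sum E_{t-1}\varphi(w_tY_t/a_n)=O_P(1).$$

The terms of (3.18) with $1\le|w_t|\le a_n$ are now controlled by (3.8). If $|w_t|>a_n$, then $E_{t-1}\varphi(w_tY_t/a_n)\ge|w_t|/(Ka_n)$. The moduli of these weights therefore sum to $O_P(a_n)$, and their $\beta$th powers sum to $O_P(a_n^\beta)=o_P(n)$. This proves (3.18).

*Step 3: the normalization.* For $\tau>0$, take the alternative of Lemma 3.8 with $\varepsilon_n=1/2$. Then $x_n(\theta_n-\theta_0)=\kappa_n\lambda$, where $\kappa_n$ has a positive limit. Put

$$A_n(\tau)=\kappa_n^{-1}\sum E_{t-1}(s_td_t).$$

By (2.3) and (3.15), $E[L_nA_n(\tau)]\to c\cdot\lambda=N^\alpha$. By (3.2), (3.6), (3.17) and (3.18),

$$A_n(\tau)=n^{-1}\sum w_t\,\lambda\cdot G_t+o_P(1). \tag{3.19}$$

Write $A_n=A_n(1)$. By (2.4) and (3.19), $A_n(\tau)-A_n\to0$ in $L^{r'}$ for $r'<r$. So $E[L_nA_n]\to N^\alpha$ for every $\tau>0$.

As $\tau\downarrow0$ we have $\Lambda\to0$. Hence $L_n\to1$ uniformly in $n$, in $L^2$ and, by interpolation, in every $L^k$. We conclude that $A_n$ is uniformly integrable and $EA_n\to N^\alpha$.

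*Step 4: the tail bound.* For $B>0$ put

$$w_t^B=w_tI\{|w_t|\le B\},\qquad \Gamma_{n,B}=n^{-1}\sum C_t|w_t^B|^\alpha\le KB^\alpha.$$

Let $x\ge y>0$. The compensator of the submartingale $(|M_t|-x)_+$ has nonnegative increments. When $|M_{t-1}|\le y$, the increment is at least $E_{t-1}(|d_t|-x-y)_+$. Thus

$$E(|\Delta_n|-x)_+\ge E\Big[I\{\max_t|M_t|\le y\}\sum E_{t-1}(|d_t|-x-y)_+\Big].$$

Moreover,

$$(|d_t|-x-y)_+\ge(|w_t^BY_t|/a_n-x-y-1)_+-\varphi(R_t).$$

By Lemma 3.6, (3.16) and Doob's inequality,

$$(\alpha-1)(x+y+1)^{\alpha-1}E(|\Delta|-x)_+\ge\limsup_nE\Gamma_{n,B}-KB^\alpha/y.$$

Letting $x\to\infty$ and then $y\to\infty$ gives $\mathfrak t(\Delta)\ge\limsup_nE\Gamma_{n,B}$.

Next put $\mathfrak D_{n,B}=\min\big(1,n^{-1}\sum C_t\mathfrak d(w_t^B,w_t^*)\big)$. By (3.5) and (3.19),

$$\Gamma_{n,B}\ge(1-\alpha)N^\alpha+\alpha A_n+\mathfrak D_{n,B}-\alpha n^{-1}\sum|w_t-w_t^B||\lambda\cdot G_t|+o_P(1).$$

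By (3.18) and Hölder's inequality, the subtracted term tends to zero in probability as $n\to\infty$ and then $B\to\infty$. The first three terms on the right are uniformly integrable and $\Gamma_{n,B}\ge0$, so we may take expectations. This gives

$$\mathfrak t(\Delta)\ge N^\alpha+\limsup_{B\to\infty}\limsup_{n\to\infty}E\mathfrak D_{n,B}, \tag{3.20}$$

which proves (b).

*Step 5: the case of equality.* For $\eta>0$, the function $\mathfrak d(w,v)$ is bounded away from zero on $\{|w-v|>\eta,\ |v|\le1/\eta\}$. So by (3.20) and (3.18), the proportion of $t\le n$ with $|w_t-w_t^*|>\eta$ is $o_P(1)$. Using (3.18) and Hölder's inequality again,

$$n^{-1}\sum|w_t-w_t^*|(1+|w_t^*|)=o_P(1). \tag{3.21}$$

Let $S_n=a_n^{-1}\sum w_t^*Y_t$, and let $\mathcal E_t$ be the martingale (2.2) for $\xi_t=uw_t^*Y_t/a_n$. The martingale with terminal value $\Delta_n-S_n$ has differences $d_t'=(w_t-w_t^*)Y_t/a_n+R_t$. By (3.7),

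$$\big|E_{t-1}[d_t'(\mathcal E_t-\mathcal E_{t-1})]\big|\le K\big|E_{t-1}[d_t'(e^{i\xi_t}-1)]\big|\le\frac Kn|w_t-w_t^*|(1+|w_t^*|)+KE_{t-1}|R_t(e^{i\xi_t}-1)|.$$

The sum of the left sides is $o_P(1)$ by (3.17) and (3.21), and it is uniformly integrable by (2.4). Hence $E[(\Delta_n-S_n)\mathcal E_n]\to0$.

Every joint limit point $(\Delta,S^*)$ of $(\Delta_n,S_n)$ therefore satisfies $E[(\Delta-S^*)e^{iuS^*}]=0$ for all $u$. This means $E(\Delta\mid S^*)=S^*$, and Jensen's inequality proves (c). □

**4. Efficient estimators.** We estimate $C_t$ by averaging truncated squared residuals over earlier dates with a similar history. Such partitioning predictors are familiar from universal prediction [13].

4.1. *Definition of the estimators.* Put $n_1=\lfloor n^{1/4}\rfloor$, $n_2=\lfloor n^{1/2}\rfloor$ and $u=\log n$. For $t>n_1$ let

$$\bar Y_t=U_t/\hat h_t(\tilde\theta_{n_1})-1,\qquad\bar G_t=\nabla\log\hat h_t(\tilde\theta_{n_1}).$$

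Take nested finite partitions $\Pi_n$ of the space of histories $(X_{t-1},X_{t-2},\dots)$ that generate its Borel $\sigma$-field. We require that $\Pi_n$ have at most $\log n$ cells, each determined by the last $\log n$ observations. Slowly refined dyadic quantization will do.

Call $t$ *active* if at least $n_1$ dates $j\in(n_1,t)$ have their history in the same cell as $t$. In that case let $\hat C_t$ be the average of $\min(\bar Y_j^2,u^2)$ over these dates. Define

$$\hat\alpha=2-\log_2\frac{\sum_{n_1<t\le n_2}\min(\bar Y_t^2,4u^2)}{\sum_{n_1<t\le n_2}\min(\bar Y_t^2,u^2)},\qquad\hat\alpha'=\frac{\hat\alpha}{\hat\alpha-1}.$$

Let $\hat\lambda$ maximize

$$\mu\mapsto c\cdot\mu-\frac1{\hat\alpha'n_2}\sum_{t\le n_2\text{ active}}|\mu\cdot\bar G_t|^{\hat\alpha'}\hat C_t^{1-\hat\alpha'}. \tag{4.1}$$

Put $\hat w_t=(\hat\lambda\cdot\bar G_t/\hat C_t)^{\langle\hat\alpha'-1\rangle}$ for active $t>n_2$. Put $\hat w_t=0$ for all other $t$, and also if $\hat\alpha\le1$ or one of these quantities is undefined. The weights $\hat w_t$ are predictable. The first estimator is

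$$\hat T_n=c\cdot\tilde\theta_n+n^{-1}\sum\hat y_t,\qquad\hat y_t=\hat w_t\big(U_t/\hat h_t(\tilde\theta_n)-1\big).$$

The second estimator clips the largest terms and restores their mean by extrapolation. This device is related to those of Peng [22] and Hill [16]. Arrange the $\hat y_t$ by decreasing modulus as $\hat y_{(1)},\hat y_{(2)},\dots$, with signs $\hat\sigma_i$. With $k=\lfloor z^2(2-\hat\alpha)/(2\varepsilon^2)\rfloor+1$, define

$$\hat T_n(\varepsilon)=\hat T_n-\frac1n\sum_{i\le k}\hat\sigma_i\big(|\hat y_{(i)}|-|\hat y_{(k)}|\big)+\frac{|\hat y_{(k)}|^{1-\hat\alpha}|\hat y_{(k^2)}|^{\hat\alpha}}{n(\hat\alpha-1)}\sum_{i\le k^2}\hat\sigma_i.$$

If this is undefined, put $\hat T_n(\varepsilon)=\hat T_n$.

4.2. *Attainment of the bounds.*

LEMMA 4.1. *In probability, $\hat\alpha\to\alpha$ and $n^{-1}\sum(\hat w_t-w_t^*)^2\to0$.*

PROOF. Let $V(y)=E\min(Y_1^2,y^2)$, which is regularly varying with index $2-\alpha$. Put $c_t=E_{t-1}\min(Y_t^2,u^2)/V(u)$. By A.1, $c_t\in[K^{-1},K]$ and $c_t\to C_t$ a.s. as $n\to\infty$.

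By A.3 and (3.2), uniformly in $n_1<t\le n$ and for some $\eta>0$,

$$\bar G_t=G_t+o_P(1),\qquad 1+\bar Y_t=(1+Y_t)(1+O_P(n^{-\eta})).$$

So replacing $\bar Y_t$ by $Y_t$ changes the truncated squares by a uniform $o_P(1)$.

Visits to a cell occur at predictable times. Along these visits, the variables $\min(Y_j^2,u^2)-V(u)c_j$ are martingale differences bounded by $u^2$. By Azuma's inequality, the average of the first $i$ of them exceeds $1/u$ in modulus with probability at most $2e^{-i/(2u^6)}$. Summing over cells and over $i\ge n_1$, we get, uniformly over active $t$,

$$\hat C_t/V(u)=\operatorname{ave}_jc_j+o_P(1),$$

where the average runs over the dates defining $\hat C_t$. In particular, with probability tending to one, these ratios lie in a fixed compact subset of $(0,\infty)$.

The same argument, with the ergodic theorem, shows that the two sums defining $\hat\alpha$ are asymptotic to $n_2V(2u)$ and $n_2V(u)$. Thus $\hat\alpha\to\alpha$.

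Fix $n_0$, and let $f_t$ be the conditional expectation of $C_t$ given the $\Pi_{n_0}$-cell of its history. For $n\ge n_0$ it is constant on the cells of $\Pi_n$. Hardy's inequality, applied within each cell, gives for $l\in\{n_2,n\}$

$$\frac1l\sum_{t\le l\text{ active}}(\operatorname{ave}_jc_j-f_t)^2\le\frac4l\sum_{j\le l}(c_j-f_j)^2.$$

The mean of the right side tends to $4E(C_1-f_1)^2$, which is small for large $n_0$ by martingale convergence. Hence

$$\frac1l\sum_{t\le l\text{ active}}(\hat C_t/V(u)-C_t)^2=o_P(1).$$

There are at most $n_1(1+\log n)=o(n_2)$ inactive dates.

Dividing every $\hat C_t$ by $V(u)$ divides $\hat\lambda$ by $V(u)$ and leaves $\hat w_t$ unchanged, so assume this has been done. The summands of (4.1) are continuous in $(\bar G_t,\hat C_t,\hat\alpha')$. With probability tending to one they are bounded by $KD_t^{\alpha'+1}$. So (4.1) converges pointwise in probability to (3.3). By concavity, $\hat\lambda\to\lambda$; see [1], Appendix II. The same continuity and domination give the assertion about $\hat w_t$. □

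PROOF OF THEOREM 3.3. (a) By A.3 and (3.2), uniformly in $n_2<t\le n$,

$$\hat y_t=\hat w_tY_t-\hat w_t(1+Y_t)\big[G_t\cdot(\tilde\theta_n-\theta_0)+o_P(1/x_n)\big]. \tag{4.2}$$

Since $E_{t-1}|Y_t|\le K$, Lemma 4.1 shows that the compensator of

$$n^{-1}\sum|\hat w_t-w_t^*|\,|1+Y_t|\,D_t$$

is $o_P(1)$. By stopping, so is this sum itself. The ergodic theorem now gives

$$n^{-1}\sum\hat w_t(1+Y_t)G_t\to c,\qquad n^{-1}\sum|\hat w_t(1+Y_t)|=O_P(1).$$

Therefore $x_n(\hat T_n-c\cdot\theta_0)=a_n^{-1}\sum\hat w_tY_t+o_P(1)$.

By (2.1), (3.7) and Lemma 4.1, the partial sums of $(\hat w_t-w_t^*)Y_t/a_n$ are uniformly $o_P(1)$. Together with Proposition 3.7 this proves (a). With (4.2) it also gives $\max_t|\hat y_t-w_t^*Y_t|=o_P(a_n)$.

(b) First fix $\varepsilon$, and let $T_n^\circ(\varepsilon)$ be (3.14) with $\varepsilon_n=\varepsilon$. Put $k_0=z^2/(b_2\varepsilon^2)$ and $b=a_m/\tau^*$, so that $b/a_n\to Nk_0^{-1/\alpha}$. With $o_t=w_t^*Y_t-b\psi(w_t^*Y_t/b)$,

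$$T_n^\circ(\varepsilon)=c\cdot\theta_0+n^{-1}\sum w_t^*Y_t-n^{-1}\sum(o_t-E_{t-1}o_t).$$

With probability tending to one, $k$ takes one of at most two values, both within distance $1$ of $k_0$. We may treat each value separately.

By Proposition 3.7, the points $\hat y_{(i)}/a_n$ converge to $N\sigma_i\Gamma_i^{-1/\alpha}$. Here $(\Gamma_i)$ is a unit rate Poisson process and the $\sigma_i$ are i.i.d. signs independent of it, with mean $\bar\sigma$, say. Put

$$\Psi(v)=\sum_{i\ge1}\sigma_i(\Gamma_i^{-1/\alpha}-v)_+-\frac{\bar\sigma v^{1-\alpha}}{\alpha-1}.$$

By part (a) and (3.9), $x_n(\hat T_n(\varepsilon)-T_n^\circ(\varepsilon))/N$ converges in law to

$$\Psi(k_0^{-1/\alpha})-\Psi(\Gamma_k^{-1/\alpha})+\frac{\Gamma_k^{1-1/\alpha}}{\alpha-1}\Big(\Gamma_{k^2}^{-1}\sum_{i\le k^2}\sigma_i-\bar\sigma\Big). \tag{4.3}$$

Now let $\varepsilon\to0$, so that $k\to\infty$. The last term of (4.3) is $O_P(k^{-1/\alpha})$. By Doob's inequality,

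$$-\Psi'(v)=\sum_i\sigma_iI\{\Gamma_i<v^{-\alpha}\}-\bar\sigma v^{-\alpha}=O_P(\sqrt k)$$

uniformly for $v^{-\alpha}\le2k$. Also $\Gamma_k^{-1/\alpha}-k_0^{-1/\alpha}=O_P(k^{-1/\alpha-1/2})$. Thus (4.3) is $O_P(k^{-1/\alpha})$.

On the other hand, $x_n\rho_n\to\varepsilon^{2/\alpha-1}$, which is of order $k^{1/2-1/\alpha}$. Hence

$$\lim_{\varepsilon\to0}\limsup_{n\to\infty}E\min\big(1,|\hat T_n(\varepsilon)-T_n^\circ(\varepsilon)|/\rho_n\big)=0.$$

A diagonal argument over $\varepsilon=1/j$ yields $j_n\to\infty$, with $j_n\le n^{1/4}$, such that $\hat T_n(\varepsilon_n)-T_n^\circ(\varepsilon_n)=o_P(\rho_n)$ for all the sequences in the theorem. By contiguity and the proof of Theorem 3.1, $\hat T_n(\varepsilon_n)$ has radius $R^*$. □

REMARK 4.2. The diagonal argument can also ensure that $|\hat y_{(k)}|/b\to1$ in probability. Since $R^*\rho_n=(b_1/b_2)z^2b/(n\varepsilon_n)$, the limits

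$$\hat T_n(\varepsilon_n)\pm\frac{\hat\alpha z^2|\hat y_{(k)}|}{2(\hat\alpha-1)n\varepsilon_n}$$

are confidence bounds of minimax width, each with asymptotic level at least $1-\delta$. No stable quantiles are needed. We give no rate for $j_n$, since our assumptions contain no rate in either the ergodic theorem or the regular variation.

**5. GARCH processes with heavy-tailed innovations.** We return to (1.1), with $p\ge1$, $U_t=X_t^2$ and $\theta=(\alpha_0,\dots,\alpha_p,\beta_1,\dots,\beta_q)$. Let $\Theta$ be a compact set on which all coordinates are positive and $\sum_j\beta_j<1$. Write $\mathcal A(z)=\sum_{i\ge1}\alpha_iz^i$ and $\mathcal B(z)=1-\sum_j\beta_jz^j$, and put

$$h_t(\theta)=\omega_0(\theta)+\sum_{j\ge1}\omega_j(\theta)X_{t-j}^2,\qquad\omega_0=\frac{\alpha_0}{\mathcal B(1)},\qquad\sum_{j\ge1}\omega_jz^j=\frac{\mathcal A(z)}{\mathcal B(z)}.$$

Let $\hat h_t$ be the same series restricted to $j<t$. The QMLE $\tilde\theta_n$ minimizes $\sum(\log\hat h_t+X_t^2/\hat h_t)$ over $\Theta$. We assume:

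C.1. $(X_t)$ is stationary ergodic, $E_{t-1}X_t^2=h_t(\theta_0)$, and $E|X_1|^s<\infty$ for some $s>0$.

C.2. $\theta_0$ is interior to $\Theta$, and $\mathcal A$ and $\mathcal B$ have no common zero at $\theta_0$.

For i.i.d. innovations with $EZ_1^2=1$, C.1 follows from strict stationarity [5].

THEOREM 5.1. *Assume C.1, C.2 and A.1. Then A.2 and A.3 hold, so all results of Section 3 apply. Moreover,*

$$x_n(\tilde\theta_n-\theta_0)=J^{-1}a_n^{-1}\sum G_tY_t+o_P(1). \tag{5.1}$$

*Thus $c\cdot\tilde\theta_n$ is asymptotically unbiased, with tail constant $EC_1|c^TJ^{-1}G_1|^\alpha$. If $C_1=1$ a.s., and in particular for i.i.d. innovations, this equals $N(c)^\alpha$ if and only if $c$ is a multiple of $EG_1$.*

We note three consequences for inference.

- By Corollary 3.9, the slow rate found in [14, 21] is the optimal rate in the semi-strong model.
- All entries of $EG_1$ are positive. So, with i.i.d. innovations, the QMLE is inefficient for each coefficient and for the persistence $\sum_{i\ge1}\alpha_i+\sum_j\beta_j$. The estimator $\hat T_n$ has a stable limit of strictly smaller scale.
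- For $\alpha=2$ and constant $C_t$, the minimizer in (1.2) is the instrument $c^TJ^{-1}G_t$ of the QMLE, for every $c$. At this point the light- and heavy-tailed theories part.

PROOF OF THEOREM 5.1. The first three steps adapt standard arguments [5, 11].

*Moments.* For $j\ge1$, $\omega_j$ is a polynomial in $\theta$ of degree at most $j$ with nonnegative coefficients. Also $\omega_j\le K\varrho^j$ on $\Theta$ for some $\varrho<1$. The first two derivatives of $\omega_j$ are therefore bounded by $Kj^2\omega_j$. Those of $h_t(\theta)$ are then bounded by

$$Kh_t(\theta)\Big(1+\sum_{j\ge1}j^2\min(1,\varrho^jX_{t-j}^2)\Big).$$

By C.1, every $L^k$ norm of $\min(1,\varrho^jX_0^2)$ decays geometrically in $j$. So $D_t$ has all moments, even with the supremum taken over $\Theta$.

Similarly, for any $\eta>0$ we have $\omega_j(\theta_0)\le(1+\eta)^j\omega_j(\theta)$ for $\theta$ near $\theta_0$. So $\sup_{\Theta_0}h_t/h_t(\theta)\in L^2$ if $\Theta_0$ is small.

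The difference $\hat h_t-h_t$ and its gradient are bounded by $K\sum_{j\ge t}j\varrho^jX_{t-j}^2$, which a.s. decays geometrically. By the Borel–Cantelli lemma, $X_t^2$ and $D_t$ grow at most polynomially. This gives the first part of A.3. It also shows that replacing $\hat h_t$ by $h_t$ changes the criterion and its gradient by $O(1)$, uniformly on $\Theta$.

*Identification.* By A.1, $X_t^2$ is not $\mathcal F_{t-1}$-measurable. So no nontrivial linear relation holds among $1,X_{t-1}^2,X_{t-2}^2,\dots$.

If $h_t(\theta)=h_t$ a.s., then all $\omega_j$ agree, and C.2 gives $\theta=\theta_0$.

If $\mu\cdot G_t=0$ a.s., the derivatives in direction $\mu$ satisfy $\dot{\mathcal A}\mathcal B=\mathcal A\dot{\mathcal B}$. Then $\mathcal B$ divides $\dot{\mathcal B}$, which has degree at most $q$ and vanishes at zero. Hence $\dot{\mathcal B}=\dot{\mathcal A}=0$, and $\dot\omega_0=0$ gives $\mu=0$. This proves A.2.

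*The expansion.* The function $\ell_t(\theta)=\log(h_t(\theta)/h_t)+X_t^2/h_t(\theta)$ is continuous and has the integrable minorant $-\log(Kh_t)$. Its mean is $E(\log y+1/y)$ with $y=h_t(\theta)/h_t$, which is minimized only at $\theta_0$. Wald's compactness argument and the ergodic theorem give $\tilde\theta_n\to\theta_0$ a.s.

We have $\nabla\ell_t(\theta_0)=-G_tY_t$ and $E\nabla^2\ell_t(\theta_0)=J$. By the first step, $\sup_{\Theta_0}\|\nabla^2\ell_t\|$ is integrable. Expanding the first order condition and using Proposition 3.7 yields (5.1). The rest of A.3, the unbiasedness and the tail constant follow.

*Efficiency.* Let $C_1=1$ and $\mu=J^{-1}c$. By (3.4) and (3.5), the instrument $\mu\cdot G_t$ is optimal if and only if

$$(\mu\cdot G_t)^{\langle\alpha-1\rangle}=\lambda\cdot G_t\quad\text{a.s., for some vector }\lambda. \tag{5.2}$$

The vector $e=(\alpha_0,\dots,\alpha_p,0,\dots,0)$, taken at $\theta_0$, satisfies $e\cdot G_t=1$. Hence $Je=EG_1$. If $c$ is a multiple of $EG_1$, then $\mu\cdot G_t$ is constant and (5.2) holds.

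Conversely, assume (5.2). Given $\mathcal F_{t-2}$, both $h_t$ and $\nabla h_t$ are affine in $X_{t-1}^2$. For any vector $v$, with coordinate $v_1$ corresponding to $\alpha_1$, this gives

$$v\cdot G_t=v_1/\alpha_1+k(v)/h_t,$$

where $k(v)$ is $\mathcal F_{t-2}$-measurable. By A.1, the conditional law of $h_t$ has infinite support.

On $\{k(\mu)\ne0\}$, equation (5.2) would therefore place infinitely many points of a straight line on the curve $y=x^{\langle\alpha-1\rangle}$. This is impossible, since the curve is strictly concave or strictly convex on each half-line. So $k(\mu)=0$ a.s. Then $\mu\cdot G_t$ is constant, and $c=J\mu$ is a multiple of $EG_1$. □
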